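\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Uniqueness of Equilibrium in Dynamic Discrete Games\\ with Many Firms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a dynamic oligopoly has only one equilibrium.
We study infinite-horizon discrete choice games with heterogeneous firms, any finite number of actions, and aggregate shocks, either in continuous time or in discrete time with simultaneous moves.
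We prove that if profits are monotone in the sense of Lasry and Lions, then beyond a finite number of firms the game has exactly one equilibrium.
The discount rate, the sunk costs, and the strength of competition are arbitrary.
Uniqueness holds among all history-dependent and asymmetric public strategies, so Markov perfection and symmetry are conclusions rather than assumptions.
With $N$ firms, it survives every payoff perturbation bounded by a small multiple of $N^{-1/2}$, and this order is sharp.
Examples show that monotonicity cannot be dropped and that the number of firms required can be exponential in the inverse discount rate.
When the theorem applies, the likelihood and the counterfactuals require no selection rule, and backward induction converges from every starting value.
\end{abstract}

\section{Introduction}

An empirical model of dynamic oligopoly makes a prediction only after an equilibrium has been chosen.
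Work in the tradition of Ericson and Pakes (1995) usually makes this choice by assumption: firms use Markov strategies, identical firms behave identically, and all markets in the data play the same equilibrium.
Such assumptions appear both in discrete time (Aguirregabiria and Mira, 2007) and in the continuous-time framework of Arcidiacono, Bayer, Blevins, and Ellickson (2016), henceforth ABBE.
Blevins and Jeong (2026) give two closed-form conditions under which the continuous-time model has a unique Markov perfect equilibrium (MPE).
The first requires heavy discounting, at a rate that grows like the square root of the number of firms.
The second allows patient firms, but only in a duopoly with no sunk costs and moderate competition.
This leaves open whether any general class of industries with patient firms, sunk costs, and strong competition has a unique equilibrium.

We identify such a class.
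Suppose that a firm's profit depends on its own state and on the distribution of firms across states, and that firms crowd one another in the sense of Lasry and Lions (2007).
Standard models of entry, capacity, and quality competition have this form, up to terms of order $1/N$.
Theorem~\ref{thm:main} shows that for every discount rate there is a finite $N_0$ such that the game with $N\geq N_0$ firms has exactly one equilibrium.
Strategies may depend on the entire public history, on firms' identities, and on sunspots.
One proof covers both continuous time and simultaneous moves.

The theorem concerns the finite game itself, and it does not follow from uniqueness in a large-market limit.
Many distinct equilibria could approach the same limit.
To exclude this, we note that two equilibria whose choice probabilities differ by $\delta$ generate distributions of play that differ by at most about $\delta\sqrt N$.
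A quantity of size $o(N^{-1/2})$ therefore has the same expectation under both, up to $o(\delta)$.
We show that once firm-level randomness is averaged out, every equilibrium solves the equations of a price-taking industry, with errors that are expectations of such quantities.
Monotonicity makes those equations stable.
It follows that $\delta=o(\delta)$, and hence that $\delta=0$.

Proposition~\ref{prop:limits} marks the limits of the result.
Multiplicity can persist for all large $N$ if monotonicity fails, or if payoffs are perturbed by a large multiple of $N^{-1/2}$.
Moreover, $N_0$ must in general grow exponentially as the discount rate falls.
We do not compute $N_0$, and the theorem does not certify uniqueness in any particular small market.

Earlier uniqueness results for dynamic oligopoly use special structure or a refinement.
Abbring and Campbell (2010) impose last-in first-out strategies, and Abbring, Campbell, Tilly, and Yang (2018) study homogeneous firms.
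Abbring, Campbell, and Yang (2026) obtain an essentially unique refined MPE in a duopoly with technological progress.
Without such structure there can be several MPE, even symmetric ones (Doraszelski and Satterthwaite, 2010).
For a finite horizon, uniqueness is known in continuous time, where the equilibrium conditions are ordinary differential equations (Gomes, Mohr, and Souza, 2013), and for sufficiently short periods (H\"ofer, Soner, and Y{\i}lmaz, 2025).
Those arguments start from a terminal date.

A second literature relates large games to simpler limit models.
It includes oblivious equilibrium (Weintraub, Benkard, and Van Roy, 2008), uniqueness of the limit equilibrium (Lasry and Lions, 2007; Light and Weintraub, 2022), and convergence of closed-loop equilibria over a finite horizon (Cardaliaguet, Delarue, Lasry, and Lions, 2019; Lacker, 2020).
Cirant, Jackson, and Redaelli (2025) work, as we do, directly with the finite game and without a master equation.
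They show that closed-loop and open-loop equilibria of monotone finite-horizon games are close.
Cohen and Zitridis (2026) treat long horizons for open-loop strategies, under which rivals cannot react to a deviation.
Our stability estimate adapts the Lasry--Lions argument, which Gomes, Mohr, and Souza (2010, 2013) developed for finite state spaces.

A third literature proves anti-folk theorems, under which play in large noisy dynamic games is approximately noncooperative (Green, 1980; Sabourian, 1990; Pai, Roth, and Ullman, 2014).
We use its insight that few players can be pivotal at once (Fudenberg, Levine, and Pesendorfer, 1998; Al-Najjar and Smorodinsky, 2000).
To our knowledge, none of these literatures establishes exact uniqueness for the finite, infinite-horizon games considered here.

Section~\ref{sec:model} describes the games, and Section~\ref{sec:uniqueness} states the uniqueness theorem.
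Section~\ref{sec:limits} examines its hypotheses, and Section~\ref{sec:implications} draws consequences for empirical work.
Section~\ref{sec:conclusion} closes with open questions.

\section{Dynamic Discrete Games}
\label{sec:model}

\subsection{General Framework}

There are $N$ firms.
Firm $i$ has a state $x_i$ in a finite set $\XX$, which can record its type, activity status, capacity, or quality.
Let $m$ be the empirical distribution of $x=(x_1,\dots,x_N)$.

Play proceeds in periods $n=0,1,\dots$ under one of two protocols.
Under the \emph{simultaneous} protocol every firm moves in every period, and we set $h=1$.
Under the \emph{sequential} protocol one uniformly drawn firm moves in each period, and we set $h=1/N$.
In both cases a given firm moves with probability $h$.
We write $t=nh$, and the discount factor is $\beta=1/(1+\rho h)$ with $\rho>0$.

Each period opens with a public signal $s_n$ in a standard Borel space.
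The law of $s_{n+1}$ depends only on $s^n=(s_0,\dots,s_n)$.
Signals can carry demand shocks, calendar time, and sunspots.
Firm $i$ earns
\[
h\,[\,u(x_i,m,s_n)+\kappa_i(x,s_n)\,],
\]
where $u$ is a common profit function and $\kappa_i$ collects all other interactions.

A mover in state $y$ has a decision to make with probability $\lambda(y,s_n)$.
In that case it privately observes a vector $\varepsilon$, chooses $a$ from a finite set $\mathcal A$, and receives $\psi(y,a,s_n)+\varepsilon_a$.
Otherwise we set $a=\emptyset$.
Its new state is drawn from $p(\cdot\mid y,a,s_n)$.
The underlying random draws are independent across firms and periods and independent of the signals.

We call the pair $e=(a,y_e)$ of action and new state the mover's \emph{outcome}, and we consider only outcomes that $\lambda$ and $p$ make feasible.
The list $\xi$ of movers and outcomes is publicly observed.
A period-$n$ \emph{history} consists of the initial state, $s^n$, and all earlier lists.
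All primitives are measurable, and we usually suppress the argument $s_n$.
Write $u(m)$ for the vector $(u(y,m))_{y\in\XX}$.

\begin{assumption}[Bounded and Smooth Payoffs]
\label{a:payoffs}
The function $u$ is differentiable in $m$.
A constant $L$ bounds $|\psi|$, $|u|$, $|D_mu|$, and the Lipschitz constant of $D_mu$ in $m$.
\end{assumption}

\begin{assumption}[Private Information]
\label{a:errors}
The vectors $\varepsilon$ have a common absolutely continuous distribution with full support and finite mean.
The choice probabilities $\sigma_a(v)=\Pr[v_a+\varepsilon_a\geq v_{a'}+\varepsilon_{a'}\text{ for all }a']$ have locally Lipschitz derivatives in $v$.
\end{assumption}

\begin{assumption}[Monotone Competition]
\label{a:monotone}
For every signal and all distributions $m$ and $m'$,
\[
(u(m)-u(m'))\cdot(m-m')\leq0.
\]
\end{assumption}

\begin{assumption}[Residual Interactions]
\label{a:residual}
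For every firm, state, and signal, $|\kappa_i|\leq\bar\kappa N^{-1/2}$.
\end{assumption}

Logit and probit errors satisfy Assumption~\ref{a:errors}.
Assumption~\ref{a:monotone} is the Lasry--Lions condition.
It says that moving firms from one state to another does not raise the relative profitability of the destination.
It restricts the sign of competitive effects but not their size.

\subsection{Continuous Time}
\label{sec:ct}

In the continuous-time game, each firm has a Poisson clock of rate one and moves as above when its clock rings.
After a change of time unit, this allows any bounded decision rates and exogenous transition rates.
The primitives depend on an exogenous finite Markov chain $z$.
The payoff $u+\kappa_i$ accrues as a flow, and the discount rate is $\rho$.
This is the ABBE model with firm-specific states.

This game is an exact instance of the sequential protocol.
Let each ring end a period, and let $s_n$ record the preceding waiting time $\ell$ and the path of $z$ during it.
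Since
\[
e^{-\rho\ell}\,Ne^{-N\ell}=\beta\,(N+\rho)e^{-(N+\rho)\ell},
\]
discounting in real time amounts to discounting by $\beta$ per period and drawing waiting times at rate $N+\rho$.
The expected discounted flow over a waiting time that starts at $z$ is $\beta h$ times an average of the flow payoffs across demand states, with weights that depend only on $z$.
Take this average as the period's profit function.
Averaging preserves our assumptions, and the two games have the same histories, strategies, and incentives.

We call a game \emph{stationary} if it is this continuous-time game, or if it is a simultaneous-move game whose signal $s_n=z_n$ is a finite Markov chain.

\subsection{Value Functions and Equilibrium}

A \emph{strategy} is a measurable map from the history and the firm's current $\varepsilon$ to an action.

\begin{definition}
An \emph{equilibrium} is a strategy profile in which each firm's strategy is optimal after every history.
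Equilibria with the same choice probabilities are identified.
In a stationary game, an \emph{MPE} is an equilibrium whose choice probabilities depend only on the current $(x,z)$.
\end{definition}

Let $S(v)=\E\max_a(v_a+\varepsilon_a)$ be the social surplus.
A mover in state $y$ that assigns continuation value $w^e$ to outcome $e$ obtains
\[
H(w)=\lambda\,S\Bigl(\bigl(\psi(y,a)+\textstyle\sum_{y'}p(y'\mid y,a)\,w^{(a,y')}\bigr)_{a\in\mathcal A}\Bigr)
+(1-\lambda)\sum_{y'}p(y'\mid y,\emptyset)\,w^{(\emptyset,y')}.
\]
Since $\nabla S=\sigma$, its optimal distribution over outcomes is $r(w)=\nabla H(w)$.
The dependence of $H$ and $r$ on the mover's state is left implicit.

Fix an equilibrium, and let $\E_n$ denote expectation given the period-$n$ history.
For bounded adapted processes $Y$ and $f$, define
\begin{gather*}
\hat Y_n=\E_nY_{n+1},\qquad
\LL Y=(\hat Y-Y)/h,\qquad
\Gamma(Y)_n=\E_n|Y_{n+1}-\hat Y_n|^2/h,\\
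\av f_n=\E_n\sum_{k\geq n}h\beta^{k-n+1}f_k,\qquad
\av f=\av f_0,\qquad
\|f\|=\av{|f|^2}^{1/2}.
\end{gather*}
Thus $\LL Y$ is the drift of $Y$, $\Gamma(Y)$ is its variance per unit of time, and $\av1=1/\rho$.

Let $V_i$ be $\beta$ times firm $i$'s expected discounted payoff.
Put $\zeta_i^e=\E_n[V_{i,n+1}\mid\xi_i=e]$, where $\xi_i=e$ means that firm $i$ moves and has outcome $e$.
Optimality implies that its outcome distribution $r_i$ and its value satisfy
\begin{equation}
\label{eq:bellman}
r_i=r(\zeta_i),\qquad
(\rho-\LL)V_i=u(x_i,m)+\kappa_i+H(\zeta_i)-r_i\cdot\zeta_i
\end{equation}
at every history.

\subsection{Models of Entry, Exit, and Investment}

\begin{example}[Entry and Exit]
\label{ex:entry}
Let $\XX=\{0,1\}$, with any entry cost and scrap value.
An active firm earns $\theta_{\mathrm M}$ plus $\theta_{\mathrm C}\leq0$ times the share of its rivals that are active.
In continuous time with $N=2$, this is the duopoly of Blevins and Jeong (2026) with equal move rates.
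Take $u(0,m)=0$ and $u(1,m)=\theta_{\mathrm M}+\theta_{\mathrm C}\,m(1)$.
Then Assumption~\ref{a:monotone} holds and $|\kappa_i|\leq|\theta_{\mathrm C}|/N$.
\end{example}

\begin{example}[Capacity and Quality Ladders]
\label{ex:ladder}
Let $u(y,m,z)=q(y)\Pi(q\cdot m,z)-c(y,z)$, where $\Pi$ is smooth and decreasing in its first argument.
The product in Assumption~\ref{a:monotone} equals $(\Pi(q\cdot m)-\Pi(q\cdot m'))(q\cdot m-q\cdot m')\leq0$.
One can read $q$ as capacity and $\Pi$ as inverse demand, with any investment technology $(\psi,p)$.

Logit price competition also fits.
Suppose there are $Nz$ consumers, costs are zero, and firm $i$'s market share at prices $P$ is $q(x_i)e^{1-P_i}/(N+\sum_jq(x_j)e^{1-P_j})$, with $q\geq0$.
Static Nash prices satisfy $P_i=1/(1-\text{share}_i)=1+O(1/N)$.
Profits are therefore $zq(x_i)/(1+q\cdot m)+O(1/N)$.
\end{example}

\section{Conditions for Equilibrium Uniqueness}
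\label{sec:uniqueness}

We first compare an arbitrary equilibrium with price-taking behavior, and then compare two equilibria with each other.
Throughout, $C$, $c$, and $\alpha\leq1/2$ are positive constants that may change from line to line.
They depend only on $\rho$, $L$, $|\XX|$, $|\mathcal A|$, and the error distribution.
The lemmas assume Assumptions~\ref{a:payoffs}--\ref{a:residual}, $\bar\kappa\leq1$, and $N\geq C$.
Every continuation game satisfies the same assumptions, so an estimate proved at period $0$ holds from every history.

\subsection{The Price-Taking Benchmark}

Given an equilibrium, consider a hypothetical extra firm that observes the industry but affects no one.
Let $G_n(y)$ be its optimal value in state $y$.
For $g\in\mathbb R^\XX$, define
\[
\HH(g)(y)=H\bigl((g(y_e))_e\bigr)-g(y),\qquad A(g)=D\HH(g),
\]
where $H$ is evaluated at state $y$.
The matrix $I+hA(g)$ is stochastic.
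Hence $G$ is the unique bounded fixed point of the contraction $G\mapsto\beta[hu(m)+\hat G+h\HH(\hat G)]$.
Both $G$ and $V_i$ are bounded by $C$.

An actual firm differs from this one because its outcome can change what its rivals do.
Let $\xi^{i,e}$ be the list $\xi$ altered so that firm $i$ has outcome $e$.
Under the sequential protocol, this makes $i$ the only mover.
The law of $\xi^{i,e}$ is that of $\xi$ given $\xi_i=e$.
Define firm $i$'s \emph{influence} on a process $Y$ by
\begin{equation}
\label{eq:influence}
Y^{i,e}=\E_n\bigl[Y_{n+1}(\xi^{i,e})-Y_{n+1}(\xi)\bigr],\qquad
|Y^i|_r^2=\sum_er_i^e|Y^{i,e}|^2,\qquad
\|Y^i\|_r^2=\av{|Y^i|_r^2}.
\end{equation}
We use the same weighted norms for other vectors indexed by firm $i$'s outcomes.
Let $\omega$ be the supremum of $|G_{n+1}(\xi^{i,e})-G_{n+1}(\xi)|$ over all histories, firms, and outcomes.
Put
\[
R_i=V_i-G(x_i),\qquad w_i^e=\hat G(y_e),\qquad \eta_i^e=R_i^{i,e}+G^{i,e}(y_e).
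\]
Then $\zeta_i^e=w_i^e+\eta_i^e+\hat R_i$, so $r_i=r(w_i+\eta_i)$.
The vector $\eta_i$ is the strategic part of firm $i$'s incentives.

Every equilibrium therefore solves
\begin{equation}
\label{eq:system}
\LL m=A(\hat G)^\top m+d,\qquad
(\rho-\LL)G=u(m)+\HH(\hat G)+b,
\end{equation}
with $b=0$ and
\begin{equation}
\label{eq:d}
d=\frac1N\sum_i\sum_e\bigl[r^e(w_i+\eta_i)-r^e(w_i)\bigr]\iota_{y_e},
\end{equation}
where $\iota_y$ is a unit vector.
Our first lemma says that solutions of~\eqref{eq:system} depend on the errors $(d,b)$ in a Lipschitz way.
When two solutions are compared, we write $\mu=m-m'$ and $v=G-G'$.

\begin{lemma}[Stability]
\label{lem:stability}
Let $(m,G)$ and $(m',G')$ solve~\eqref{eq:system} with errors $(d,b)$ and $(d',b')$, for common signals and in a common filtration that is trivial at period $0$.
Suppose that $m$ and $m'$ are distributions, that $|G|,|G'|\leq C$, and that $\Gamma(\mu)\leq\nu^2$ for a constant $\nu\geq0$.
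Then
\[
|v_0|+|\hat v_0|+\|\mu\|+\av{\Gamma(v)}^{1/2}
\leq C\bigl(|\mu_0|+\|d-d'\|+\|b-b'\|+\nu\bigr).
\]
\end{lemma}

All proofs are in Appendix~\ref{sec:proofs}.

Now take two equilibria, possibly equal, and two histories with the same signals.
A \emph{parallel run} continues each equilibrium from its own history, with common future signals and otherwise independent randomness.

\begin{lemma}[Approximate Price Taking]
\label{lem:approx}
In every parallel run,
\begin{equation}
\label{eq:lip}
|v_0|+|\hat v_0|+\|\mu\|\leq C(|\mu_0|+N^{-1/2}).
\end{equation}
In every equilibrium, $|d|\leq CN^{-1/2}$ at all histories, and $\|d\|\leq C(\bar\kappa N^{-1/2}+N^{-1})$.
\end{lemma}

The rate $N^{-1/2}$ in~\eqref{eq:lip} falls just short of what uniqueness requires.
The next two lemmas improve it.

\begin{lemma}[Fluctuations]
\label{lem:fluct}
Let $Z=(m,\hat G)$.
In every parallel run that starts both equilibria at the same history,
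\[
\av{(1+t)|Z-Z'|^4}\leq CN^{-1-\alpha}.
\]
\end{lemma}

\begin{lemma}[No Pivotal Firm]
\label{lem:pivotal}
Let $\tau=\bar\kappa+N^{-\alpha}$.
In every parallel run, $|v_0|+|\hat v_0|\leq C(|\mu_0|+\tau N^{-1/2})$.
In every equilibrium, $\omega+|R_i|+|\eta_i|\leq C\tau N^{-1/2}$ for all firms and histories.
\end{lemma}

\subsection{Uniqueness with Many Firms}

\begin{theorem}[Uniqueness]
\label{thm:main}
Fix $\rho>0$, $L$, $|\XX|$, $|\mathcal A|$, and the error distribution.
There are $N_0<\infty$ and $\kappa_0>0$, depending only on these, with the following property.
If Assumptions~\ref{a:payoffs}--\ref{a:residual} hold with
\[
N\geq N_0\qquad\text{and}\qquad\bar\kappa\leq\kappa_0,
\]
then the game has at most one equilibrium, under either protocol and in continuous time.
If the game is stationary, it has exactly one equilibrium, and that equilibrium is an MPE.
If the residuals $\kappa_i$ are also invariant to relabeling the firms, the MPE is symmetric and anonymous.
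\end{theorem}

\begin{remark}
In Examples~\ref{ex:entry} and~\ref{ex:ladder}, $\bar\kappa=O(N^{-1/2})$.
At any fixed parameter values, these models therefore have a unique equilibrium for all large $N$.
By comparison, Theorem~1 of Blevins and Jeong (2026) requires $\rho^2>2c_F(N-1)\lambda(U+\lambda\Psi)$, where $c_F$ bounds the density of the error difference, and $U$ and $\Psi$ are the spans of flow payoffs and switching costs.
That condition fails in Example~\ref{ex:entry} for all large $N$.
\end{remark}

\begin{remark}
We assume no ergodicity.
Types may be permanent, exit may be irreversible, and the industry need not approach a steady state.
The threshold $N_0$ does not depend on the law of the aggregate shocks.
\end{remark}

\begin{remark}
The conclusion also holds for equilibria in public strategies when firms observe only states and signals, and not actions.
Such an equilibrium remains one in our game, since the extra information is of no use against rivals who ignore it.
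\end{remark}

\section{Determinants of Multiplicity}
\label{sec:limits}

Three simple games show what the hypotheses rule out.
In each, $\XX=\mathcal A=\{0,1\}$, the action becomes the new state, $\lambda=1$, $\psi=0$, and the errors are standard logit.

\begin{proposition}
\label{prop:limits}
Each of the following games has more than one equilibrium.
\begin{enumerate}[(a)]
\item \emph{Complementarities.}
Moves are simultaneous, $u(y,m)=ky(2m(1)-1)$ with $\beta k>2$, $\kappa_i=0$, and $N$ is large.
\item \emph{Larger residuals.}
Moves are simultaneous, $u=0$, $\kappa_i=kN^{-1/2}x_i\operatorname{sgn}\sum_{j\neq i}(2x_j-1)$ with $\beta k\geq5$, and $N$ is large.
\item \emph{Patience.}
Time is continuous, $u(y,m)=-24\,m(1)$, $\kappa_i=0$, and $24\leq N\leq e^{1/\rho}$.
\end{enumerate}
\end{proposition}

Part (a) shows that Assumption~\ref{a:monotone} cannot be dropped.
Part (b) shows that the order $N^{-1/2}$ in Assumption~\ref{a:residual} cannot be enlarged.
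The game in part (c) satisfies every assumption, with $L$ independent of $\rho$.
Its second equilibrium is a trigger strategy, which works as long as private shocks rarely lead any firm to defect.
Thus any threshold in Theorem~\ref{thm:main} must grow at least exponentially in $1/\rho$.
Cardaliaguet and Rainer (2020) obtain a related multiplicity in games without discounting.

\section{Implications for Estimation and Counterfactuals}
\label{sec:implications}

Blevins and Jeong (2026) show that a full-solution estimator can follow an equilibrium other than the one in the data, and that counterfactuals can depend on selection.
Since $N_0$ depends only on bounds on the primitives, Theorem~\ref{thm:main} removes both problems over a whole parameter space at once.

\begin{corollary}[A Complete Model]
\label{cor:complete}
Consider stationary games in which $u$, $\kappa_i$, $\psi$, $\lambda$, $p$, and the law of $z$ depend continuously on a parameter.
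Suppose the hypotheses of Theorem~\ref{thm:main} hold with the same $N$ and the same constants at every parameter value.
Then the equilibrium choice probabilities are a single-valued, continuous function of the parameter.
\end{corollary}

Uniqueness among nonstationary strategies also gives a method of computation that converges globally.

\begin{corollary}[Backward Induction]
\label{cor:backward}
Let a stationary game satisfy the hypotheses of Theorem~\ref{thm:main}.
For each horizon $T$, choose terminal payoffs that depend on $(x,z)$ and are bounded uniformly in $T$, and choose any Markov equilibrium of the truncated game.
As $T\to\infty$, its initial values and choice probabilities converge to those of the unique equilibrium.
\end{corollary}

\section{Conclusion}
\label{sec:conclusion}

Under monotone competition, a dynamic discrete game with enough firms has one equilibrium, whatever the discount rate and the sunk costs.
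In such industries the usual restrictions to Markov, symmetric, and common play lose nothing.

Three questions remain.
The first is whether a moderate, explicit threshold holds for MPE when exogenous turnover undermines trigger strategies.
The second is whether the result extends to spillovers, under which one firm's transitions depend on its rivals' states.
The third is whether it extends to an open population in which new players replace those that exit.

\appendix
\section{Proofs}
\label{sec:proofs}

We prove the results in the order stated.
Two supporting lemmas, which do not depend on the others, come at the end.
We often use the bound $\beta^n\leq(1+\rho)^{-t}$.

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Let $\mathcal E=|\mu_0|+\|d-d'\|+\|b-b'\|+\nu$ and $\phi=(A(\hat G)-A(\hat G'))^\top m$.

\emph{Values.}
Put $f=u(m)-u(m')+b-b'$, and let $\bar A$ be the average of $A$ on the segment from $\hat G'$ to $\hat G$.
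Then $(\rho-\LL)v=f+\bar A\hat v$, or equivalently $v=\beta[hf+(I+h\bar A)\hat v]$.
Since $I+h\bar A$ is stochastic, iteration gives $|v_n|_\infty\leq U_n$, where $U_n=\av{|f|_\infty}_n$.
Hence $|\hat v|_\infty\leq\hat U\leq U/\beta$.
Applying Lemma~\ref{lem:prob}(a) first to $U$ and then to $v$ yields
\begin{equation}
\label{eq:backward}
|v_0|+|\hat v_0|+\|\hat v\|+\av{\Gamma(v)}^{1/2}\leq C\|f\|\leq C(\|\mu\|+\mathcal E).
\end{equation}

\emph{Distributions.}
Let $M_n=\sum_{k<n}(\mu_{k+1}-\hat\mu_k)$.
Then $\E|M_n|^2\leq t\nu^2$, so $\|M\|\leq C\nu$.
With $A'=A(\hat G')$,
\[
(\mu-M)_{n+1}=(I+hA')^\top(\mu-M)_n+hg_n,\qquad g=A'^\top M+\phi+d-d'.
\]
The transpose of a stochastic matrix does not increase the $\ell^1$ norm, so $|\mu_n-M_n|_1\leq|\mu_0|_1+\sum_{k<n}h|g_k|_1$.
Multiply by $\beta^{n/2}$ and apply Young's convolution inequality, using $\sum_{j\geq1}h\beta^{j/2}\leq C$.
This gives
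\begin{equation}
\label{eq:forward}
\|\mu\|\leq C(\|\phi\|+\mathcal E).
\end{equation}

\emph{Pairing.}
The product rule is $\LL(v\cdot\mu)=\LL v\cdot\mu+\hat v\cdot\LL\mu+\chi$, where the covariance term satisfies $|\chi|\leq\nu\Gamma(v)^{1/2}$.
By~\eqref{eq:system},
\begin{align*}
(\rho-\LL)(v\cdot\mu)={}&(u(m)-u(m'))\cdot\mu
-m\cdot\bigl[\HH(\hat G')-\HH(\hat G)+A(\hat G)\hat v\bigr]\\
&-m'\cdot\bigl[\HH(\hat G)-\HH(\hat G')-A(\hat G')\hat v\bigr]
+(b-b')\cdot\mu-\hat v\cdot(d-d')-\chi.
\end{align*}
The first term is nonpositive by Assumption~\ref{a:monotone}, and the third by convexity.
The second is at most $-c|\phi|^2$, by Lemma~\ref{lem:surplus}(c) and Jensen's inequality.
By Lemma~\ref{lem:prob}(a), the discounted sum of the left side is $v_0\cdot\mu_0$.

Let $\mathcal N$ be the sum of the left sides of~\eqref{eq:backward} and~\eqref{eq:forward}.
The Cauchy--Schwarz inequality now gives $\|\phi\|^2\leq C\mathcal N\mathcal E$.
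Thus $\mathcal N\leq C(\sqrt{\mathcal N\mathcal E}+\mathcal E)$, which implies $\mathcal N\leq C\mathcal E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
\emph{Step 1: The equation for $R_i$.}
Conditioning on firm $i$'s outcome gives
\[
\LL[G(x_i)]=(\LL G)(x_i)+r_i\cdot w_i-\hat G(x_i)+\gamma_i,\qquad
\gamma_i=\sum_er_i^e\bigl[G^{i,e}(y_e)-G^{i,e}(x_i)\bigr].
\]
Combine this with~\eqref{eq:bellman} and the equation for $G$ to obtain
\begin{equation}
\label{eq:R}
(\rho-\LL)R_i=f_i\equiv\kappa_i+\gamma_i-B_i,\qquad
B_i=H(w_i)-H(w_i+\eta_i)+r_i\cdot\eta_i.
\end{equation}
By~\eqref{eq:d} and Lemma~\ref{lem:surplus}(c),
\begin{equation}
\label{eq:B}
0\leq B_i\leq C|\eta_i|_r^2,\qquad |d|^2\leq\frac CN\sum_iB_i.
\end{equation}

Let $\bar r_i$ be the average of $r$ on the segment from $w_i$ to $w_i+\eta_i$, so that $-B_i=(\bar r_i-r_i)\cdot\eta_i$.
Let $\LL^{(i)}$ be the drift when firm $i$ alone switches from $r_i$ to $\bar r_i$.
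Then $(\LL^{(i)}-\LL)R_i=\sum_e(\bar r_i^e-r_i^e)R_i^{i,e}$, and therefore
\begin{equation}
\label{eq:R2}
(\rho-\LL^{(i)})R_i=f_i^0\equiv\kappa_i+\gamma_i+\sum_e(\bar r_i^e-r_i^e)G^{i,e}(y_e).
\end{equation}
Lemma~\ref{lem:surplus}(b) gives $\bar r_i\leq Cr_i$, so $|f_i^0|\leq|\kappa_i|+C|G^i|_r$.
By Lemma~\ref{lem:prob}(a), $R_i$ is the discounted sum of $f_i^0$ under the altered law.
In particular, at all histories,
\begin{equation}
\label{eq:sup}
|R_i|+|\eta_i|\leq C(\bar\kappa N^{-1/2}+\omega).
\end{equation}

\emph{Step 2: A first bound on $d$.}
By Lemma~\ref{lem:prob}(a) and (b),
\begin{equation}
\label{eq:crude}
\sum_i\|G^i\|_r^2\leq\av{\Gamma(G)}\leq C.
\end{equation}
Hence $N^{-1}\sum_i\|f_i^0\|\leq CN^{-1/2}$.

The one-period likelihood ratio of the altered law equals one unless firm $i$ moves, and it never exceeds $C$.
Its conditional second moment is thus at most $1+Ch$.
Over $n$ periods, the second moment is at most $e^{Ct}$.
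Split the discounted sum for $R_{i,0}$ at $t=T$, and apply Cauchy--Schwarz to the first part:
\[
|R_{i,0}|\leq Ce^{CT}\|f_i^0\|+Ce^{-cT}.
\]
Taking $T$ to be a small multiple of $\log N$ gives $N^{-1}\sum_i|R_{i,0}|\leq CN^{-\alpha}$.
By~\eqref{eq:R}, $\av{B_i}=\av{\kappa_i+\gamma_i}-R_{i,0}$.
Averaging over $i$ and using~\eqref{eq:B} and~\eqref{eq:crude}, we obtain $\|d\|\leq CN^{-\alpha}$.

\emph{Step 3: A uniform bound on $\eta_i$.}
In a parallel run, both pairs $(m,G)$ and $(m',G')$ solve~\eqref{eq:system} in the joint filtration.
Also $\Gamma(\mu)\leq C/N$, since each period has $2hN$ independent moves of size $O(1/N)$.
Lemma~\ref{lem:stability} gives
\begin{equation}
\label{eq:parallel}
|v_0|+|\hat v_0|+\|\mu\|+\av{\Gamma(v)}^{1/2}\leq C(|\mu_0|+\|d\|+\|d'\|+N^{-1/2}).
\end{equation}
The two histories in the definition of $\omega$ have the same signals, and their states differ for at most two firms.
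Applying~\eqref{eq:parallel} to them and using Step~2 gives $\omega\leq CN^{-\alpha}$.
By~\eqref{eq:sup}, $|\eta_i|\leq CN^{-\alpha}$ at every history.

\emph{Step 4: The rates.}
We now have $B_i\leq CN^{-\alpha}|\eta_i|_r$.
Applying Lemma~\ref{lem:prob}(a) and (b) to~\eqref{eq:R},
\[
\|\eta_i\|_r\leq C\|f_i\|+\|G^i\|_r
\leq C\bigl(\bar\kappa N^{-1/2}+\|G^i\|_r+N^{-\alpha}\|\eta_i\|_r\bigr).
\]
For large $N$ the last term can be absorbed on the left.
By~\eqref{eq:B},
\begin{equation}
\label{eq:dbound}
\|d\|^2\leq\frac CN\Bigl(\bar\kappa^2+\sum_i\|G^i\|_r^2\Bigr).
\end{equation}
Together with~\eqref{eq:crude}, this gives $\|d\|\leq CN^{-1/2}$, and~\eqref{eq:lip} follows from~\eqref{eq:parallel}.
As in Step~3, $\omega$ and $|\eta_i|$ are then at most $CN^{-1/2}$, and so is $|d|$.

Finally, run an equilibrium in parallel with itself from one history.
The influence on $v$ of a firm in the first copy equals its influence on $G$.
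Hence $\sum_i\|G^i\|_r^2\leq\av{\Gamma(v)}\leq C/N$, by Lemma~\ref{lem:prob}(b) and~\eqref{eq:parallel}.
Substituting into~\eqref{eq:dbound} gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fluct}]
Apply Lemma~\ref{lem:approx} to the pair of histories reached in period $n$.
Along every path,
\begin{equation}
\label{eq:pathwise}
|Z-Z'|+|\LL\mu|\leq C(|\mu|+N^{-1/2}).
\end{equation}
It therefore suffices to bound $\av{(1+t)|\mu|^4}$.

\emph{Early periods.}
The martingale $M_n=\mu_n-\sum_{k<n}h\LL\mu_k$ is a sum of $2Nt$ martingale differences, one for each move, and each is bounded by $C/N$.
The Azuma--Hoeffding inequality gives $\E|M_n|^4\leq Ct^2/N^2$.
By~\eqref{eq:pathwise} and Gronwall's inequality in $L^4$,
\[
\E|\mu_n|^4\leq Ce^{Ct}/N^2.
\]

\emph{Late periods.}
We turn an integral bound into exponential decay, as in Datko (1970).
Let $W_n=\sum_{k\geq n}h\beta^{k+1}\E|\mu_k|^2$.
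Applying~\eqref{eq:lip} from period $n$ gives $W_n\leq C_1\beta^{n+1}(\E|\mu_n|^2+1/N)$ for some $C_1\geq1$.
Since $W_n-W_{n+1}=h\beta^{n+1}\E|\mu_n|^2$,
\[
W_{n+1}\leq(1-h/C_1)W_n+h\beta^{n+1}/N,\qquad W_0\leq C_1/N.
\]
Hence $W_n\leq Ce^{-ct}/N$.

Use the first bound for $t\leq T$.
For $t>T$, use the second together with $|\mu|^4\leq C|\mu|^2$.
The result is
\[
\av{(1+t)|\mu|^4}\leq Ce^{CT}N^{-2}+Ce^{-cT}N^{-1}.
\]
Take $T$ to be a small multiple of $\log N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivotal}]
Fix an equilibrium and a starting history.
Let a bar denote expectation given the signals, so that $\bar Y_n=\E[Y_n\mid s^n]$.
Define
\[
F(m,g)=\bigl(A(g)^\top m,\;u(m)+\HH(g)\bigr),\qquad J=\overline{F(Z)}-F(\bar Z).
\]
Given $s^n$, the signal $s_{n+1}$ is independent of all outcomes through period $n$.
Two facts follow.
First, $\bar m_{n+1}$ is a function of $s^n$.
Second, $\E[\bar G_{n+1}\mid s^n]=\E[\hat G_n\mid s^n]$.
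Averaging~\eqref{eq:system} therefore shows that $(\bar m,\bar G)$ solves~\eqref{eq:system} in the filtration of the signals, with
\begin{equation}
\label{eq:averaged}
\Gamma(\bar m)=0\qquad\text{and errors}\qquad(\bar d,0)+J.
\end{equation}

The derivative of $F$ is Lipschitz, so $|J|\leq C\,\E[|Z-\bar Z|^2\mid s^n]$.
In a parallel run of the equilibrium with itself, $Z'$ is a conditionally independent copy of $Z$.
Jensen's inequality and Lemma~\ref{lem:fluct} give
\[
\|J\|^2\leq C\av{|Z-\bar Z|^4}\leq C\av{|Z-Z'|^4}\leq CN^{-1-\alpha}.
\]
Together with Lemma~\ref{lem:approx}, this bounds the norm of the errors in~\eqref{eq:averaged} by $C\tau N^{-1/2}$.

Now apply Lemma~\ref{lem:stability}, with $\nu=0$, to the averages of the two copies in any parallel run.
Averaging changes nothing at period $0$, so the first claim follows.
Applying that claim to the two histories in the definition of $\omega$ gives $\omega\leq C\tau N^{-1/2}$.
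The remaining bounds follow from~\eqref{eq:sup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take two equilibria, and mark the second with primes.
Unlike in a parallel run, we now evaluate both at the \emph{same} history.
Each of $\hat G$, $G^{i,e}$, $R_i$, $\eta_i$, $f_i$, and $d$ is computed under its own equilibrium and is then regarded as a function of the history.
Define
\[
\delta_G=\sup|\hat G'-\hat G|,\qquad
\delta=\delta_G+\sup|\eta_i'-\eta_i|,\qquad
\theta=\tau N^{-1/2},
\]
with suprema over all histories and firms.
By Lemma~\ref{lem:pivotal}, $\delta\leq C\theta$.
In both equilibria, $\omega$, $R_i$, $\eta_i$, $f_i$, and $d$ are $O(\theta)$ uniformly.

By Lemma~\ref{lem:surplus}(b), $|r_i'^e-r_i^e|\leq C\delta r_i^e$, so Lemma~\ref{lem:prob}(c) applies.
It shows that changing the equilibrium changes the expectation of a period-$n$ quantity of size $O(\theta)$ by at most
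\begin{equation}
\label{eq:key}
C\delta\sqrt{Nt}\,\theta=C\tau\delta\sqrt t.
\end{equation}
We will deduce that $\delta\leq C\tau\delta$.
In Steps~1 and~2, discounted sums, norms, and the influences on differences of processes are taken under the second equilibrium.

\emph{Step 1: Strategic incentives.}
Let $\Delta=G'-G$.
The fixed-point equation for $G$ gives $|\Delta|\leq C\delta_G$.
For $Y=G$ and for $Y=R_i$, the integrand in~\eqref{eq:influence} is $O(\theta)$.
Applying~\eqref{eq:key} over one period gives
\begin{equation}
\label{eq:infdiff}
Y'^{\,i,e}-Y^{i,e}=(Y'-Y)^{i,e}+O(\tau\delta).
\end{equation}
It follows that $|\gamma_i'-\gamma_i|\leq C(|\Delta^i|_r+\tau\delta)$.

As a function of $(w_i,\eta_i)$, the term $B_i$ has gradient $O(|\eta_i|)$, so $|B_i'-B_i|\leq C\theta\delta$.
The residual $\kappa_i$ is the same in both equilibria.
Therefore
\begin{equation}
\label{eq:fdiff}
|f_i'-f_i|\leq C(|\Delta^i|_r+\tau\delta).
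\end{equation}

Let $D_{i,n}=\av{f_i'-f_i}_n$.
By~\eqref{eq:R}, $R_i'-R_i-D_i$ is the change in the discounted sum of $f_i$ when the equilibrium changes.
By~\eqref{eq:key}, this is $O(\tau\delta)$ at every history.
Using~\eqref{eq:infdiff} again,
\begin{equation}
\label{eq:etadiff}
\eta_i'^e-\eta_i^e=D_i^{i,e}+\Delta^{i,e}(y_e)+O(\tau\delta).
\end{equation}
Taking suprema in~\eqref{eq:fdiff} and~\eqref{eq:etadiff} gives
\begin{equation}
\label{eq:delta}
\delta\leq C\delta_G+C\tau\delta.
\end{equation}

\emph{Step 2: Averaging over firms.}
Subtracting the equations for $G$ and $G'$,
\[
(\rho-\LL')\Delta=\HH(\hat G')-\HH(\hat G)+(\LL'-\LL)G.
\]
Replace $r_j$ by $r_j'$ for one firm at a time.
Each replacement changes $\E_nG_{n+1}$ by at most $Ch\delta\omega$.
Hence $|(\LL'-\LL)G|\leq CN\delta\omega\leq C\sqrt N\delta$.
Since $|\Delta|\leq C\delta$, Lemma~\ref{lem:prob}(a) and (b) give
\[
\sum_i\|\Delta^i\|_r^2\leq\av{\Gamma(\Delta)}\leq C\sqrt N\delta^2.
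\]
The same lemma gives $\|D_i^i\|_r\leq C\|f_i'-f_i\|$.
By~\eqref{eq:fdiff} and~\eqref{eq:etadiff},
\[
\frac1N\sum_i\|\eta_i'-\eta_i\|_r^2\leq C(N^{-1/2}+\tau^2)\delta^2\leq C\tau^2\delta^2,
\]
where we take $\alpha\leq1/4$.

In~\eqref{eq:d}, change $\eta_i$ and $w_i$ in turn.
Lemma~\ref{lem:surplus} gives
\[
|d'-d|\leq\frac CN\sum_i|\eta_i'-\eta_i|_r+C\theta\delta.
\]
Thus $\|d'-d\|\leq C\tau\delta$.

\emph{Step 3: The averaged errors.}
In this step $\E$ and $\E'$ are conditional on $s^n$.
The signals have the same law in both equilibria.
Since $\bar d'-\bar d=\E'(d'-d)+(\E'-\E)d$, Step~2 and~\eqref{eq:key} give
\begin{equation}
\label{eq:dbar}
\|\bar d'-\bar d\|\leq C\tau\delta.
\end{equation}

To compare $J'$ with $J$, let $Q(\cdot)=F(\cdot)-F(\bar Z)-DF(\bar Z)(\cdot-\bar Z)$.
The affine part of $F$ contributes to neither $J$ nor $J'$, so
\[
J'-J=\E'[Q(Z')-Q(Z)]+(\E'-\E)Q(Z)-Q(\E'Z').
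\]
Put $\Omega=\E|Z-\bar Z|^4+\E'|Z-\bar Z|^4$, and recall that $|Z'-Z|\leq\delta$.
The first term is at most $C\delta(\delta+\Omega^{1/4})$.
The second is at most $C\delta\sqrt{Nt\Omega}$, by Lemma~\ref{lem:prob}(c).
For the third,
\[
|\E'Z'-\bar Z|\leq\delta+|(\E'-\E)(Z-\bar Z)|.
\]
The last quantity is bounded both by $\Omega^{1/4}$ and by $C\delta\sqrt{Nt}\,\Omega^{1/4}$, so its square is at most $C\delta\sqrt{Nt\Omega}$.
Altogether,
\[
|J'-J|\leq C\delta\bigl(\delta+\Omega^{1/4}+\sqrt{Nt\Omega}\bigr).
\]

Now $\Omega\leq C(\E|Z-\bar Z|^4+\E'|Z'-\bar Z|^4+\delta^4)$.
Run the first equilibrium in parallel with itself, and then with the second.
Jensen's inequality and Lemma~\ref{lem:fluct} give $\av{(1+t)\Omega}\leq CN^{-1-\alpha}$.
After reducing $\alpha$,
\begin{equation}
\label{eq:Jbar}
\|J'-J\|\leq CN^{-\alpha}\delta\leq C\tau\delta.
\end{equation}

\emph{Step 4: Uniqueness.}
Apply Lemma~\ref{lem:stability} to the two averaged systems~\eqref{eq:averaged}, started from the same history.
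Here $\mu_0=0$ and $\nu=0$.
By~\eqref{eq:dbar} and~\eqref{eq:Jbar}, $|\hat G_0'-\hat G_0|\leq C\tau\delta$.
The starting history was arbitrary, so $\delta_G\leq C\tau\delta$.
By~\eqref{eq:delta},
\[
\delta\leq C(\bar\kappa+N^{-\alpha})\delta.
\]
Choose $\kappa_0\leq1$ and $N_0$ so that the lemmas apply and $C(\kappa_0+N_0^{-\alpha})<1$.
Then $\delta=0$, and $r_i'=r_i$ at every history.

\emph{Step 5: Existence and symmetry.}
In a stationary game, fix Markov choice probabilities for a firm's rivals.
The firm then faces a discounted Markov decision problem.
Its optimal choice probabilities are Markov, unique, and continuous in those of its rivals, and they are optimal among all strategies.
Brouwer's theorem gives an MPE, which must be the unique equilibrium.
If payoffs are invariant to relabeling, every relabeling of this MPE is an equilibrium and therefore coincides with it.
\end{proof}

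\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Let $\Lambda$ be the logistic CDF.
In parts (a) and (b), suppose all rivals choose action $1$ with a constant probability $\sigma$.
A firm's action then affects only its next flow payoff.

Part (a): The equilibrium condition is
\[
\sigma=\Lambda\bigl(\beta k\,[\,2((N-1)\sigma+1)/N-1\,]\bigr).
\]
The right side converges uniformly to $\Lambda(\beta k(2\sigma-1))$.
This limit takes values in $(0,1)$ and crosses the diagonal at $1/2$ with slope $\beta k/2>1$.
Hence there are at least three solutions for large $N$.

Part (b): The condition is $\sigma=\Lambda\bigl(\beta kN^{-1/2}\,\E\operatorname{sgn}\sum_{j\neq i}(2x_j-1)\bigr)$, where the $x_j$ are independent with mean $\sigma$.
One solution is $\sigma=1/2$.
At $\sigma=1/2+N^{-1/2}$, the central limit theorem shows that the expectation exceeds $0.95$ for large $N$.
Since $0.95\,\beta k/4>1$, the right side then exceeds $\sigma$.
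It is below $\sigma$ at $\sigma=1$, so there is another solution.

Part (c): Assumption~\ref{a:monotone} holds with equality, because $u$ does not depend on $y$.
Normalize the errors to have mean zero, and let $g=-24/(N(1+\rho))$.
Substitution into the continuous-time Bellman equation shows that choosing action $1$ with probability $\Lambda(g)$ is an MPE.
Its values are $V^0+g\sum_jx_j$, where
\[
\rho V^0=\log(1+e^g)+(N-1)\Lambda(g)g.
\]

Now modify this profile at histories where all firms have always been in state $0$.
At those histories, let each firm choose action $1$ with probability $\Lambda(g-\ell)$.
The modified profile is an equilibrium, with value $V^0+\ell$ at those histories, provided that
\[
\rho(V^0+\ell)=\log(1+e^{g-\ell})+(N-1)\Lambda(g-\ell)(g-\ell).
\]
Let $\varphi(\ell)$ be the left side minus the right side.
Then $\varphi(\ell)\to\infty$ as $\ell\to\infty$.

The bounds on $N$ imply $\rho<1/3$ and $|g|\leq1$.
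Hence $\Lambda(g)>1/4$ and $(N-1)\Lambda(g)|g|>4$.
Therefore
\[
\varphi(2\log N)\leq2\rho\log N+\log2-4+\frac{2\log N+1}{N}\leq2+0.70-4+0.31<0.
\]
So $\varphi$ has a positive root, which gives a second equilibrium.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
MPE values and choice probabilities lie in a fixed compact set and solve equations that are continuous in the parameter.
The equilibrium correspondence thus has a closed graph.
It is single-valued by Theorem~\ref{thm:main}, and hence continuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:backward}]
The values of the truncated games are uniformly bounded.
In continuous time they solve the Bellman differential equations, so they are also uniformly Lipschitz in the date.
Every sequence of horizons tending to infinity therefore has a subsequence along which values and choice probabilities converge, locally uniformly in the date.
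The limit is a bounded solution of the Bellman equations at all dates.
Because payoffs are discounted, it defines an equilibrium of the infinite-horizon game in date-dependent strategies.
By Theorem~\ref{thm:main}, it is the unique MPE.
All subsequential limits thus agree.
\end{proof}

\subsection*{Supporting Lemmas}

\begin{lemma}[Properties of the Surplus]
\label{lem:surplus}
The following hold uniformly over states and signals, for $w$ and $w'$ in a fixed bounded set.
\begin{enumerate}[(a)]
\item $H$ is convex, adding a constant to every $w^e$ adds that constant to $H$, and $r$ has a bounded Lipschitz derivative.
\item $r^e(w')\leq Cr^e(w)$ and $|r^e(w')-r^e(w)|\leq Cr^e(w)|w'-w|$.
\item $c|r(w')-r(w)|^2\leq H(w')-H(w)-r(w)\cdot(w'-w)\leq C\sum_er^e(w)|w'^e-w^e|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition of $H$ and Assumption~\ref{a:errors}.

For $e=(a,y')$ with $a\in\mathcal A$, we have $r^e=\lambda\sigma_a\,p(y'\mid y,a)$.
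The other components of $r$ do not depend on $w$.
On bounded sets, $\sigma_a$ is Lipschitz and, by full support, bounded away from zero.
This gives (b).

By Taylor's theorem, the middle expression in (c) is at most
\[
C\lambda\sum_a\Bigl|\sum_{y'}p(y'\mid y,a)(w'-w)^{(a,y')}\Bigr|^2.
\]
Jensen's inequality and $\sigma_a\geq c$ give the upper bound.
For the lower bound, call the middle expression $B(w')$.
It is nonnegative, and its gradient $g=r(w')-r(w)$ has norm at most $2$.
For $0\leq\ell\leq1$,
\[
0\leq B(w'-\ell g)\leq B(w')-\ell|g|^2+C\ell^2|g|^2.
\]
Take $\ell$ to be a small constant.
\end{proof}

\begin{lemma}[Discounting, Influence, and Change of Law]
\label{lem:prob}
\leavevmode
\begin{enumerate}[(a)]
\item In any filtration that is trivial at period $0$, bounded processes satisfy $(\rho-\LL)Y=f$ if and only if $Y_n=\av f_n$ for all $n$.
In that case
\[
|Y_0|^2+\rho\|Y\|^2+\av{\Gamma(Y)}\leq2\av{Y\cdot f},
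\]
and consequently $|Y_0|+\|Y\|+\av{\Gamma(Y)}^{1/2}\leq C\|f\|$.
\item $\sum_i|Y^i|_r^2\leq\Gamma(Y)$.
This also holds in a parallel run, with the sum over the firms of one copy.
\item Suppose two profiles satisfy $|r_i'^e-r_i^e|\leq C\delta r_i^e$ at all histories.
For every bounded function $\Phi$ of the period-$n$ history,
\[
|\E'\Phi-\E\Phi|\leq C\delta\sqrt{Nt}\,\bigl(\E|\Phi|^2+\E'|\Phi|^2\bigr)^{1/2},
\]
both conditionally on $s^n$ and unconditionally.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a): The equation is equivalent to $Y=\beta(hf+\hat Y)$, and iteration gives the first claim.
A direct calculation shows that
\[
(\rho-\LL)|Y|^2=2Y\cdot f-\rho|Y|^2-\Gamma(Y)-h|\LL Y|^2.
\]
Apply the first claim to $|Y|^2$.
The final bound then follows from Cauchy--Schwarz.

Part (b): Under the sequential protocol, $h\sum_i|Y^i|_r^2$ is the variance of $\E_n[Y_{n+1}\mid\xi]$.
Under the simultaneous protocol, it is the sum of the variances of $\E_n[Y_{n+1}\mid\xi_i]$, and the $\xi_i$ are independent.
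In both cases Bessel's inequality bounds it by the conditional variance of $Y_{n+1}$.

Part (c): Given $s^n$, let $P$ and $P'$ be the two laws on the finite set of outcome sequences.
There are $Nt$ moves before period $n$.
By the chain rule, each contributes at most $\sum_e(r_i'^e-r_i^e)^2/r_i^e\leq C\delta^2$ to the relative entropy of $P'$ with respect to $P$.
Relative entropy dominates $\sum(\sqrt{P'}-\sqrt P)^2$, so this sum is at most $CNt\delta^2$.
Write $P'-P=(\sqrt{P'}-\sqrt P)(\sqrt{P'}+\sqrt P)$ and apply Cauchy--Schwarz.
Integrating over the signals gives the unconditional bound.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Abbring, J.~H. and J.~R. Campbell (2010). Last-in first-out oligopoly dynamics. \emph{Econometrica} 78, 1491--1527.

Abbring, J.~H., J.~R. Campbell, J.~Tilly, and N.~Yang (2018). Very simple Markov-perfect industry dynamics: Theory. \emph{Econometrica} 86, 721--735.

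Abbring, J.~H., J.~R. Campbell, and N.~Yang (2026). Entry, exit, and technological progress in Markov-perfect duopoly. arXiv:2610.28440.

Aguirregabiria, V. and P.~Mira (2007). Sequential estimation of dynamic discrete games. \emph{Econometrica} 75, 1--53.

Al-Najjar, N.~I. and R.~Smorodinsky (2000). Pivotal players and the characterization of influence. \emph{Journal of Economic Theory} 92, 318--342.

Arcidiacono, P., P.~Bayer, J.~R. Blevins, and P.~B. Ellickson (2016). Estimation of dynamic discrete choice models in continuous time with an application to retail competition. \emph{Review of Economic Studies} 83, 889--931.

Blevins, J.~R. and Y.~Jeong (2026). Multiplicity and uniqueness of equilibria in continuous-time dynamic discrete games. arXiv:2610.33660.

Cardaliaguet, P., F.~Delarue, J.-M. Lasry, and P.-L. Lions (2019). \emph{The Master Equation and the Convergence Problem in Mean Field Games}. Princeton University Press.

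Cardaliaguet, P. and C.~Rainer (2020). An example of multiple mean field limits in ergodic differential games. \emph{Nonlinear Differential Equations and Applications} 27.

Cirant, M., J.~Jackson, and D.~F. Redaelli (2025). A non-asymptotic approach to monotone stochastic differential games with many players. arXiv:2505.01526.

Cohen, A. and A.~Zitridis (2026). Turnpike estimates and limiting behavior for $N$-player differential games under displacement monotonicity. arXiv:2611.31906.

Datko, R. (1970). Extending a theorem of A.~M. Liapunov to Hilbert space. \emph{Journal of Mathematical Analysis and Applications} 32, 610--616.

Doraszelski, U. and M.~Satterthwaite (2010). Computable Markov-perfect industry dynamics. \emph{RAND Journal of Economics} 41, 215--243.

Ericson, R. and A.~Pakes (1995). Markov-perfect industry dynamics: A framework for empirical work. \emph{Review of Economic Studies} 62, 53--82.

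Fudenberg, D., D.~Levine, and W.~Pesendorfer (1998). When are nonanonymous players negligible? \emph{Journal of Economic Theory} 79, 46--71.

Gomes, D.~A., J.~Mohr, and R.~R. Souza (2010). Discrete time, finite state space mean field games. \emph{Journal de Math\'ematiques Pures et Appliqu\'ees} 93, 308--328.

Gomes, D.~A., J.~Mohr, and R.~R. Souza (2013). Continuous time finite state mean field games. \emph{Applied Mathematics and Optimization} 68, 99--143.

Green, E.~J. (1980). Noncooperative price taking in large dynamic markets. \emph{Journal of Economic Theory} 22, 155--182.

H\"ofer, F., H.~M. Soner, and A.~Y{\i}lmaz (2025). Markov perfect equilibria in discrete finite-player and mean-field games. arXiv:2507.04540.

Lacker, D. (2020). On the convergence of closed-loop Nash equilibria to the mean field game limit. \emph{Annals of Applied Probability} 30, 1693--1761.

Lasry, J.-M. and P.-L. Lions (2007). Mean field games. \emph{Japanese Journal of Mathematics} 2, 229--260.

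Light, B. and G.~Y. Weintraub (2022). Mean field equilibrium: Uniqueness, existence, and comparative statics. \emph{Operations Research} 70, 585--605.

Pai, M.~M., A.~Roth, and J.~Ullman (2014). An anti-folk theorem for large repeated games with imperfect monitoring. arXiv:1402.2801.

Sabourian, H. (1990). Anonymous repeated games with a large number of players and random outcomes. \emph{Journal of Economic Theory} 51, 92--110.

Weintraub, G.~Y., C.~L. Benkard, and B.~Van Roy (2008). Markov perfect industry dynamics with many firms. \emph{Econometrica} 76, 1375--1411.

\endgroup
\end{document}
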